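\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Sc}{\mathbf{S}^1}
\newcommand{\Tb}{\overline{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{The actions of finitely presented left orderable monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

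\begin{abstract}
Fournier-Facio, Lodha and Zaremsky constructed left orderable groups of type $F_\infty$ that are \emph{monsters}: they have only proximal fixed point-free actions on the line. We determine exactly what the space of actions of a finitely presented monster can be. Up to semiconjugacy, the actions of a finitely generated group are the orbits of a compact flow, its Deroin space. We prove that a flow without fixed points is the Deroin space of a finitely presented group if and only if it is equivalent to an effective reversible flow. The group can then be chosen left orderable, and either of type $F_\infty$ or containing any given finitely presented left orderable group. It is a monster exactly when the flow has no periodic orbit. For instance, two copies of an irrational linear flow on the torus form the Deroin space of a finitely presented monster if and only if the slope is computable.
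\end{abstract}

\section{Introduction}

A countable group is \emph{left orderable} precisely when it acts faithfully on the line by orientation-preserving homeomorphisms. If the group is finitely generated, each of its actions without global fixed points is semiconjugate to one of the following \cite[Theorem 3.5.19]{DNR}:
\begin{enumerate}
\item an action by translations (\emph{type 1});
\item a minimal action whose centraliser is infinite cyclic (\emph{type 2});
\item a minimal action that can move any bounded interval into any open interval (\emph{type 3}, or \emph{proximal}).
\end{enumerate}
Navas asked whether the third type can be the only one to occur \cite[Question 4]{Navas}.

\begin{definition}
A non-trivial finitely generated left orderable group is a \emph{monster} if it has no action of type 1 or 2.
\end{definition}

The first monsters, found in \cite{MBT} and \cite{HLNR}, are not finitely presented. Fournier-Facio, Lodha and Zaremsky \cite{FLZ} then produced infinitely many monsters of type $F_\infty$, by amalgamating the lifts of two groups of circle homeomorphisms. Their proof excludes type 2 by comparing rotation numbers, and does not describe the actions that remain.

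Such a description is given by the \emph{Deroin space} $\D(G)$. This is a compact flow, canonical up to flow equivalence, whose orbits are the semiconjugacy classes of fixed point-free actions of $G$. Fixed points of the flow correspond to type 1, and the other periodic orbits to type 2. So the theorem of \cite{FLZ} says that \emph{some} flow without periodic orbits comes from a left orderable group of type $F_\infty$.

\begin{question}\label{q}
Which flows are Deroin spaces of finitely presented monsters?
\end{question}

The closest earlier work is due to Brum, Matte Bon, Rivas and Triestino \cite{BMRT2}. They realise the suspension of every freely reversible, topologically free subshift as the Deroin space of a finitely generated group, and ask which other flows occur. Their groups are not finitely presented unless the subshift is of finite type, so none of them is a finitely presented monster.

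We answer Question \ref{q} completely, starting with a concrete case. For an irrational number $\omega$, let $X_\omega$ be the disjoint union of two copies of the linear flow of slope $\omega$ on the $2$-torus. The second copy accounts for reversing the orientation of the line.

\begin{theorem}\label{thm:torus}
If $\omega$ is computable, then $X_\omega$ is the Deroin space of a left orderable monster of type $F_\infty$. Otherwise it is not the Deroin space of any finitely presented group.
\end{theorem}

The general statement uses the following notion; compare \cite{BCR}.

\begin{definition}
An \emph{effective reversible flow} $(X,\Phi,\sigma)$ consists of an effectively closed subset $X$ of the Hilbert cube $[0,1]^\N$, a computable flow $\Phi:\R\times X\to X$, and a computable fixed point-free involution $\sigma$ of $X$ with $\sigma\Phi^t=\Phi^{-t}\sigma$.
\end{definition}

\begin{theorem}\label{thm:main}
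Let $Y$ be a non-empty compact metrisable space with a flow that has no fixed points. The following are equivalent.
\begin{enumerate}
\item $Y$ is flow equivalent to an effective reversible flow.
\item $Y$ is the Deroin space of a finitely generated, recursively presented group.
\item $Y$ is the Deroin space of a left orderable group of type $F_\infty$.
\item Every finitely presented left orderable group $G_0$ embeds in a finitely presented left orderable group $H$ with Deroin space $Y$, where $H$ is of type $F_\infty$ if $G_0$ is.
\end{enumerate}
The groups in 3 and 4 are monsters if and only if the flow has no periodic orbit.
\end{theorem}

No assumption is made on dimension, expansivity or global cross-sections. Flows with fixed points, which never come from monsters, are not treated here.

\begin{corollary}\label{cor:main}
Up to flow equivalence, the Deroin spaces of finitely presented monsters are exactly the non-empty effective reversible flows without periodic orbits. Each of them comes from a monster of type $F_\infty$. Each also comes from a finitely presented monster containing any prescribed finitely generated, recursively presented left orderable group.
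\end{corollary}

The proof has three parts. Section \ref{sec:weak} shows how to impose relations on all the minimal actions of a group without losing left orderability. Section \ref{sec:local} describes any effectively compact family of interval homeomorphisms by finitely many relations. Section \ref{sec:global} glues these descriptions along the flow.

The statement is modelled on Higman's embedding theorem \cite{Higman} and Hochman's simulation theorem \cite{Hochman}. Forcing dynamics by amalgamating rigid groups is an idea found in \cite{Calegari} and \cite{FLZ}, and Thompson-like groups acting along flows come from \cite{MBT,BMRT2}. We also use Mather's commutator trick \cite{Mather}, the action of $\Tb$ on Thompson's group $F$ by automorphisms \cite{Brin}, and arguments on commuting subgroups in the spirit of \cite{ChenMann,BMRT1}.

\section{Flows, plaques and circle actions}

All actions are left actions by orientation-preserving homeomorphisms, and $[u,v]=uvu^{-1}v^{-1}$.

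\subsection{Deroin spaces and computability}

A \emph{flow equivalence} is a homeomorphism that maps oriented orbits to oriented orbits. Two actions on the line are \emph{pointed semiconjugate} if they are semiconjugate to a common minimal or cyclic action by non-decreasing maps that agree at $0$. For minimal actions, this means that they are conjugate by an increasing homeomorphism fixing $0$.

\begin{theorem}[{\cite{DKNP}, \cite[Section 3]{BMRT2}}]\label{thm:deroin}
Let $G$ be finitely generated. There is a compact set $\D(G)$ of minimal or cyclic actions, invariant under the flow of conjugation by translations, such that each fixed point-free action $\varphi$ is pointed semiconjugate to a unique $r_G(\varphi)\in\D(G)$. The map $r_G$ is continuous, and the flow is unique up to flow equivalence. The action $\varphi$ is of type 1 exactly when $r_G(\varphi)$ is fixed, and of type 2 exactly when it is periodic and not fixed.
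\end{theorem}

We use basic computable analysis, as in \cite{BCR}, in the Hilbert cube and in groups of homeomorphisms of a compact interval or circle with the uniform metric. A set is \emph{effectively closed} if its complement is a recursively enumerable union of rational balls. A compact set is \emph{effectively compact} if its finite covers by rational balls can be recursively enumerated. In the Hilbert cube the two notions agree. A map is \emph{computable} if an algorithm approximates its values from approximations of the argument.

Computable images of effectively compact sets are effectively compact, and a map with effectively compact graph is computable. One can semi-decide whether finitely many effectively open sets cover a given effectively compact set.

\begin{lemma}\label{lem:necessary}
The Deroin space of a finitely generated, recursively presented group $G$ is flow equivalent to an effective reversible flow.
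\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set. By \cite{DKNP,BMRT1}, one may take $\D(G)$ to be the set of normalised harmonic actions, that is, those $\varphi$ such that for all $\xi\in\R$
\[
\frac1{|S|}\sum_{s\in S}\varphi(s)(\xi)=\xi,\qquad
\frac1{|S|}\sum_{s\in S}\int_{\varphi(s)^{-1}(\xi)}^{\xi}\bigl(\varphi(s)(t)-\xi\bigr)\,dt=1 .
\]
The first identity makes each $\varphi(s)$ an $|S|$-Lipschitz map, and compactness gives a uniform bound on its displacement. So the numbers $\varphi(s)(q)-q$, for $q$ rational, embed $\D(G)$ in a Hilbert cube. Monotonicity, these bounds, the two identities and the relations of $G$ form a recursively enumerable list of effectively closed conditions. Conjugation by translations and by $t\mapsto -t$ is computable in these coordinates. The latter has no fixed point in $\D(G)$, because an action commuting with it fixes $0$.
\end{proof}

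\subsection{Copies of $\Tb$}

Let $\pi:O\to\R$ be a monotone surjection defined on an open interval. Its \emph{gaps} are the interiors of its non-degenerate fibres, and $\Lambda(\pi)\subset O$ is the complement of the gaps. A homeomorphism $\tilde h$ of $O$ \emph{covers} $h\in\Homeo^+(\R)$ if $\pi\tilde h=h\pi$. By monotonicity it suffices to check this on $\Lambda(\pi)$. In that case $\tilde h$ preserves $\Lambda(\pi)$, and its restriction to $\Lambda(\pi)$ is determined by $h$.

If a group covers a minimal action, then $\Lambda(\pi)$ is its unique minimal set in $O$, since a non-empty closed invariant set meets every fibre. Hence any two maps via which it covers that action differ by an element of the centraliser.

Let $\Tb$ be the lift of Thompson's group $T$ to the line, with central element $z:t\mapsto t+1$. It is perfect and of type $F_\infty$ \cite{CFP,Brown}, and its centraliser in $\Homeo(\R)$ is $\langle z\rangle$. Every fixed point-free action of $\Tb$ on the line covers the standard action via an increasing or decreasing map; see \cite[Theorem 8.7]{MBT} or \cite[Lemma 3.3]{FLZ}.

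A \emph{copy} of $\Tb$ in a group $K$ is an embedding $\tau:\Tb\to K$. Suppose that $K$ acts on $\R$. The \emph{plaques} of $\tau$ are the components of $\R\setminus\Fix(\tau)$, and $\Fix(\tau)=\Fix(\tau(z))$. On each plaque, $\tau$ covers the standard action via a map which is unique up to integer translations. We call this map the \emph{marking} of the plaque. The gaps of $\tau$ are the gaps of these markings, and $\Lambda(\tau)$ is their complement in $\R$. Note that $\Fix(\tau)\subset\Lambda(\tau)$.

From now on $b$ ranges over a finite symmetric generating set of $\Tb$ whenever it appears in a relation.

\begin{lemma}\label{lem:transport}
Suppose that $u\tau(b)=\tau'(b)u$ on $\Lambda(\tau)$ for all $b$. Then $u$ maps $\Fix(\tau)$ into $\Fix(\tau')$, and it maps each $\tau$-plaque with marking $\pi$ onto a $\tau'$-plaque with marking $\pi u^{-1}$.
\end{lemma}

\begin{proof}
The first claim is immediate. So the image of a plaque is $\tau'$-invariant. On this image, $\pi u^{-1}$ is equivariant outside its gaps, hence everywhere.
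\end{proof}

\begin{lemma}\label{lem:nest}
Suppose that the generators of $\tau$ and $\tau'$ commute on $\Lambda(\tau)$ and on $\Lambda(\tau')$. If a $\tau$-plaque meets a $\tau'$-plaque, then one of them lies in a gap of the other.

If $\tau$ and $\tau'$ commute, then the diagonal copy $\Delta(b)=\tau(b)\tau'(b)$ satisfies $\Fix(\Delta)=\Fix(\tau)\cap\Fix(\tau')$. Each $\Delta$-plaque is a plaque of one factor, with the same marking, and the other factor preserves every fibre of this marking.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transport}, each copy permutes the marked plaques of the other. Let $O,O'$ be intersecting plaques of $\tau,\tau'$. If $\tau'$ preserves $O$, it changes the marking by a homomorphism $\Tb\to\Z$, which is trivial. So it preserves each fibre, and $O'$ lies in a gap of $O$. If $\tau'$ does not preserve $O$, it has no fixed point in $O$. Then $O\subset O'$ and $\tau$ preserves $O'$, so the previous case applies with the roles exchanged.

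For the second part, each point moved by $\tau$ or $\tau'$ lies in a plaque of one factor that is not inside a gap of the other. The other factor preserves the fibres of this plaque, which is therefore a $\Delta$-plaque with the same marking.
\end{proof}

\subsection{Recognising a compact set of circle actions}

Let $G=T*\dots*T$ have $m+1$ factors, numbered from $0$. For $k=(k_1,\dots,k_m)$ in $\Homeo^+(\Sc)^m$, let $\rho_k$ be the action of $G$ in which factor $0$ is standard and factor $l$ is the conjugate of the standard action by $k_l$. Below, $T$ denotes factor $0$.

\begin{proposition}\label{prop:circle}
Let $\mathcal Y\subset\Homeo^+(\Sc)^m$ be non-empty and effectively compact. There is a recursively enumerable normal subgroup $N\le G$, killed by $\rho_k$ for all $k\in\mathcal Y$, with the following property. Let $G$ act on a circle $\mathbf C$, and let $\pi:\mathbf C\to\Sc$ be a monotone degree one map intertwining $T$ with its standard action. If $N$ fixes the minimal set $\Lambda$ of $T$ pointwise, then $\pi$ intertwines $G$ with $\rho_k$ for some $k\in\mathcal Y$.
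\end{proposition}

\begin{proof}
For a proper open arc $J$ with dyadic endpoints, let $T_J\le T$ be the subgroup supported in $J$. It acts minimally on $J$, with trivial centraliser. A \emph{test} is a triple $(g,J,J')$ with $g\in G$, and $k$ \emph{passes} it if $\overline J\cap\rho_k(g)\overline{J'}=\varnothing$. Its \emph{test words} are the commutators $[a,ga'g^{-1}]$ with $a\in T_J$ and $a'\in T_{J'}$. They are killed by $\rho_k$ whenever $k$ passes the test.

Consider a finite list of tests such that every $k\in\mathcal Y$ passes at least one. Choose a conjugate of a test word for each, and form the left-normed iterated commutator of these elements. Let $N$ be normally generated by all such commutators. It is killed by each $\rho_k$ with $k\in\mathcal Y$. It is recursively enumerable because passing a test is an effectively open condition.

Now take an action as in the statement. The closure of $G\Lambda$ is the unique minimal set of $G$, and $N$ fixes it pointwise. After collapsing its complementary arcs, we may assume that $G$ acts minimally and $N$ trivially.

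\medskip
\emph{Step 1: choice of $k$.} Any proper closed arc $D$ can be moved into any open arc. Indeed, the complement of some translate of $D$ meets $\Lambda$, so this translate has infinitely many disjoint images under $T$. Thus $D$ has arbitrarily short images, and the claim follows from minimality and compactness.

Consequently, if $w_1,w_2\in G$ act non-trivially, then so does $[w_1,w]$ for some conjugate $w$ of $w_2$. To see this, take a small open arc $U$ disjoint from $w_1U$. As $w_2$ moves some arc off itself, we can choose $w$ with $w(\mathbf C\setminus U)\subset U$. For $p\notin U\cup w_1^{-1}U$ we get $ww_1p\in U$ and $w_1wp\in w_1U$.

Suppose that each $k\in\mathcal Y$ passed a test having a test word that acts non-trivially. Finitely many of these tests would cover $\mathcal Y$, and we would obtain an element of $N$ acting non-trivially. So there is $k\in\mathcal Y$ such that all test words of all tests passed by $k$ act trivially. Put $\rho=\rho_k$ and $p_g=\rho(g)\pi g^{-1}$ for $g\in G$. We must show that $p_g=p_1$.

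\medskip
\emph{Step 2: if $p_g\ne p_h$, then $\mathbf C=p_g^{-1}(\theta)\cup p_h^{-1}(\theta)$ for some $\theta\in\Sc$.} Let $p_g(s)\ne p_h(s)$. Take dyadic arcs $J,J'$ such that $\rho(g)J\ni p_g(s)$ and $\rho(h)J'\ni p_h(s)$ have disjoint closures. The groups $gT_Jg^{-1}$ and $hT_{J'}h^{-1}$ commute on $\mathbf C$. The arcs $O=p_g^{-1}(\rho(g)J)$ and $O'=p_h^{-1}(\rho(h)J')$ are components of their supports, and both contain $s$.

As in Lemma \ref{lem:nest}, one of the groups preserves the arc of the other. Since $T_J$ and $T_{J'}$ have trivial centralisers on their arcs, it then preserves each fibre in that arc. So $p_g$ is constant on $O'$, or $p_h$ is constant on $O$.

Suppose that the first alternative holds for one choice of $J,J'$. Then $p_h$ is not constant on the fibre of $p_g$ through $s$, so the second alternative fails for every choice. Let $\rho(h)J'$ exhaust the complement of $\theta=p_g(s)$. We find that $p_g=\theta$ wherever $p_h\neq\theta$, as claimed.

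\medskip
\emph{Step 3.} Suppose that $p_1\ne p_g$, and let $\theta$ be given by Step 2. Choose $t\in T$ with $\theta'=\rho(t)\theta\ne\theta$. Applying $t$ gives $\mathbf C=p_1^{-1}(\theta')\cup p_{tg}^{-1}(\theta')$. Where $p_1\notin\{\theta,\theta'\}$ we have $p_g=\theta$ and $p_{tg}=\theta'$. So $p_g\ne p_{tg}$, and Step 2 gives a point $\theta''$ for this pair.

At a point where $p_g\notin\{\theta,\theta''\}$ we have $p_1=\theta$, hence $p_{tg}=\theta'$, and also $p_{tg}=\theta''$. Thus $\theta''=\theta'$. Symmetrically $\theta''=\theta$, a contradiction.
\end{proof}

\section{Weak solutions and left orderable groups}\label{sec:weak}

Adding a relation to a group may destroy left orderability. We therefore ask relations to hold only outside gaps.

\begin{definition}
A \emph{system} $(K,\mathcal T,R)$ consists of a finitely presented left orderable group $K$, a finite set $\mathcal T$ of copies of $\Tb$ in $K$, and a finite set $R\subset K$. A \emph{weak solution} is an action of $K$ on $\R$ in which $R$ fixes $\Lambda(\tau)$ pointwise for every $\tau\in\mathcal T$. A \emph{family of models} is a set of actions in which $R$ acts trivially, such that each $\tau\in\mathcal T$ has no gaps in any of them and acts non-trivially in at least one.
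\end{definition}

We specify $R$ by relations. The relation $u=v$ means $v^{-1}u\in R$, so that in a weak solution $u$ and $v$ agree on each $\Lambda(\tau)$.

\begin{lemma}\label{lem:LO}
An amalgam of two left orderable groups is left orderable if it has a homomorphism to a left orderable group that is injective on the amalgamated subgroup.
\end{lemma}

\begin{proof}
The kernel acts on the Bass--Serre tree with trivial edge stabilisers, so it is a free product of left orderable groups. Left orderability is preserved by free products and extensions. (A more general criterion is given in \cite{BG}.)
\end{proof}

Call an action on $\R$ \emph{large} if it is minimal with centraliser $\langle z\rangle$ in $\Homeo(\R)$.

\begin{lemma}\label{lem:C}
There is a left orderable group $C\ge\Tb$ of type $F_\infty$, with a \emph{natural} action on $\R$ that extends the standard action and commutes with $z$, such that the following hold.
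\begin{enumerate}
\item In every action of $C$ on $\R$ we have $\Fix(C)=\Fix(\Tb)$, and $C$ covers its natural action via the marking of each plaque of $\Tb$.
\item There are $a_0,a_1,\ldots\in C$ whose natural actions freely generate a free group, and the natural action of $\langle a_0,a_1\rangle$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T$ is conjugate to the group of piecewise $\PSL_2(\Z)$ homeomorphisms of the projective line with rational breakpoints \cite[\S7]{CFP}. So the universal cover $L$ of $\PSL_2(\R)$ acts on $\R$ in such a way that the preimage $L_0$ of $\PSL_2(\Z)$ lies in $\Tb$. Let $h\in L$ lift $t\mapsto t/2$. The group $D=L_0\cap hL_0h^{-1}$ is the preimage of a lattice, so it is large and of type $F_\infty$.

Put $C=\Tb*_Dh\Tb h^{-1}$, with the obvious action. It is of type $F_\infty$, and left orderable by Lemma \ref{lem:LO}. In any action of $C$, both factors have the same fixed points as $D$. On each plaque their markings both intertwine $D$ with its large action, so they coincide. This proves 1.

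The natural image of $C$ contains the preimage of the group generated by $\PSL_2(\Z)$ and $t\mapsto t+1/2$. This group contains an elliptic element of trace $3/2$, which has infinite order. Being non-discrete and non-solvable, it is dense in $\PSL_2(\R)$. Every dense subgroup of $\PSL_2(\R)$ contains a dense free subgroup \cite{BrG}. In such a subgroup choose an elliptic element $u$, and an element $v$ not commuting with it.

The elements $v^juv^{-j}$, $j\ge 0$, form a free basis, and the first two generate a dense subgroup of $\PSL_2(\R)$. Let $a_j\in C$ act as a lift of $v^juv^{-j}$. The image of $\langle a_0,a_1\rangle$ has the same commutator subgroup as the dense subgroup obtained by adjoining $z$. So it is dense in the perfect group $L$, and hence large.
\end{proof}

\begin{proposition}\label{prop:weak}
Let $(K,\mathcal T,R)$ be a system with a family of models. Then $K$ embeds in a finitely presented left orderable group $H$, of type $F_\infty$ if $K$ is, and each model $\mu$ extends to an action $\hat\mu$ of $H$, with the following properties.
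\begin{enumerate}
\item Every action of $H$ on $\R$ restricts to a weak solution, and $\Fix(H)=\Fix(K)$.
\item If in such an action $K$ covers a model $\mu$ via $\pi:\R\to\R$, then $H$ covers $\hat\mu$ via $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=\{r_2,\dots,r_n\}$ and put $r_0=r_1=1$. For each $\tau\in\mathcal T$ in turn we perform two amalgamations. First we attach a copy $C_\tau$ of $C$ along $\tau(\Tb)$. Then we attach a second copy $C_\tau'$ along the free group $\langle a_0',\dots,a_n'\rangle$, by the identifications
\[
a_j'=a_jr_j\qquad(0\le j\le n).
\]
Extend each model by letting both $C_\tau$ and $C_\tau'$ act naturally on each plaque of $\tau$, in the coordinate given by its marking, and trivially elsewhere. Since $R$ acts trivially, the identifications are respected. In a model where $\tau$ is non-trivial, the elements $a_jr_j$ act as a free basis. Thus we do have an amalgam, and the product of all the extended models is injective on each amalgamated subgroup. The resulting group $H$ is left orderable by Lemma \ref{lem:LO}. It has the stated finiteness properties because the attached groups and the amalgamated subgroups are of type $F_\infty$.

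Consider an action of $H$. The groups $C_\tau$ and $C_\tau'$ share the subgroup $\langle a_0,a_1\rangle$, whose natural action is large. By Lemma \ref{lem:C} they have the same fixed points, plaques and markings. So corresponding elements agree on $\Lambda(\tau)$, and $r_j=a_j^{-1}a_j'$ fixes $\Lambda(\tau)$ pointwise. Also $C_\tau$ and $C_\tau'$ fix $\Fix(\tau)$. This proves 1.

For 2, the preimage of a plaque of $\mu(\tau)$ is a plaque of $\tau$, marked by the composition of the model marking with $\pi$. There $C_\tau$ and $C_\tau'$ cover $\hat\mu$. All other points of $\Lambda(\pi)$ are fixed by $\tau$, hence by $C_\tau$ and $C'_\tau$.
\end{proof}

\section{Compact families and their systems}\label{sec:local}

\begin{proposition}\label{prop:local}
There is a compact dyadic interval $I\subset(0,1)$ with the following property. For every non-empty effectively compact $Z\subset\Homeo^+(I)^m$ there are a system $(K,\mathcal T,R)$ with $K$ of type $F_\infty$, a copy $\tau_0\in\mathcal T$, elements $f_1,\dots,f_m\in K$, and models $\kappa_\zeta$ indexed by the sequences $\zeta\in Z^\Z$, such that:
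\begin{enumerate}
\item In $\kappa_\zeta$, the copy $\tau_0$ is standard and every $\tau\in\mathcal T$ is non-trivial. The element $f_l$ acts on $I+n$ as the $l$-th entry of $\zeta_n$, and trivially outside $I+\Z$.
\item In every weak solution $\Fix(K)=\Fix(\tau_0)$, and $K$ covers some $\kappa_\zeta$ via any given marking of any plaque of $\tau_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is an absolute constant $d$ such that every recursively enumerable $E\subset\N^2$ is accepted by a deterministic counter machine with $d-1$ counters \cite{Minsky}. This means that the machine halts on $(j,j',0,\dots,0)$ exactly when $(j,j')\in E$.

The group $K$ will be a free product of left orderable groups of type $F_\infty$. We introduce its factors, their actions in the models, and the relations step by step. At the same time we follow a weak solution, in which we fix a plaque of $\tau_0$ with a marking $\pi$. Put $\Lambda=\Lambda(\tau_0)$. We use the following observation repeatedly.
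\begin{quote}
$(*)$ Suppose that $\tau(z)=u$ on $\Lambda$, where $u$ fixes $\Fix(\tau_0)$ and covers a homeomorphism $\bar u$. Then $\tau$ fixes $\Fix(\tau_0)$. The preimages of the components of the support of $\bar u$ are plaques of $\tau$, and $\tau$ fixes all other points of $\Lambda(\pi)$.
\end{quote}

\emph{Step 1: cells.} Let $F$ be the group of dyadic piecewise linear homeomorphisms of $\R$ with finitely many breakpoints that are integer translations near $\pm\infty$. It contains $z$ and is normalised by $\Tb$. Fix the usual locally piecewise dyadic homeomorphism $\iota:\R\to(0,1/2)$ that conjugates $F$ onto Thompson's group of $[0,1/2]$. For $h\in\Homeo^+(\R)$, let $h^\sharp$ be the $1$-periodic homeomorphism equal to $\iota h\iota^{-1}$ on $(0,1/2)$ and to the identity on $[1/2,1]$. Then $F^\sharp\le\Tb$.

The line is the only cell of level $0$. In the coordinate of a cell of level $i$, the intervals $(n,n+1/2)$ are the cells of level $i+1$, with coordinates given by $\iota+n$. Cells of level $1$ are called \emph{sites}, and cells of level $d+1$ simply \emph{cells}. The cells in a site are indexed by $n=(n_1,\dots,n_d)\in\Z^d$.

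Take free factors $\tau_0,\dots,\tau_{d+1}$ isomorphic to $\Tb$. In every model, $\tau_i$ acts standardly on each cell of level $i$ and trivially elsewhere. For $i\le d$, and $f$ in a finite symmetric generating set of $F$, impose
\[
\tau_{i+1}(z)=\tau_i(z^\sharp),\qquad
\tau_{i+1}(b)\,\tau_i(f^\sharp)=\tau_i\bigl((bfb^{-1})^\sharp\bigr)\,\tau_{i+1}(b).
\]
We claim that each $\tau_i$ covers its model action. Assume this for $\tau_i$. Then the second relation holds on $\Lambda$ for all $f\in F$. By $(*)$, $\tau_{i+1}$ preserves the preimage $O$ of each cell of level $i+1$. In the coordinate of this cell, the map $q=b^{-1}\pi\tau_{i+1}(b)$ is $F$-equivariant on $\Lambda\cap O$. If $p\in\Lambda\cap O$ and $f\in F$ fixes $\pi(p)$, then $\tau_i(f^\sharp)$ fixes $p$, so $f$ fixes $q(p)$. Hence $q(p)=\pi(p)$, which proves the claim.

\medskip
\emph{Step 2: encoding $Z$.} Add the free factor
\[
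W=\langle g_1,\dots,g_d\rangle\times W_0,\qquad W_0=\alpha_0(\Tb)*_z\alpha_1(\Tb)*_z\dots*_z\alpha_m(\Tb).
\]
Here $\langle g_1,\dots,g_d\rangle\cong\Z^d$, and the centres of the copies $\alpha_l$ are identified. It is left orderable by Lemma \ref{lem:LO}. Impose $g_i=\tau_i(z)$ and $\alpha_0(b)=\tau_{d+1}(b)$, and define the model actions of $g_i$ and $\alpha_0$ by these equations. Then $g_i$ and $\alpha_0$ cover their model actions. The element $g^v=g_1^{v_1}\cdots g_d^{v_d}$ maps cell $n$ to cell $n+v$, preserving coordinates. By $(*)$, the preimages of the cells are plaques of every $\alpha_l$.

Choose compact dyadic intervals $I_0\subset I_1\subset(0,1)$, an element $u_0\in F$ supported in $I_1$, and an element $u_1\in\Tb$ fixing $\Z$. We require that for each $i=0,1$ the intervals $u_i^nI_i$, $n\ge0$, be pairwise disjoint. For $h$ supported in $I_0$, put
\[
h'=\prod_{n\ge0}u_0^nhu_0^{-n},\qquad h''=\prod_{n\ge0}u_1^nh'u_1^{-n},
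\]
and let $k(h)$ be the $1$-periodic extension of $h''$. Then $[h',u_0]=h$, and $[k(h),u_1]$ is the periodic extension of $h'$.

Let $I$ be the copy of $I_0$ in cell $0$ of site $0$, and identify the two intervals. If $\zeta_n=(h_1,\dots,h_m)$, then in $\kappa_\zeta$ the copy $\alpha_l$ acts on every cell of site $n$ as the conjugate of the standard action by $k(h_l)$. It acts trivially outside the cells. Let $\hat u_0\in\Tb$ act as $u_0$ on cell $0$ of each site and trivially elsewhere. Then
\[
f_l=\bigl[\alpha_l(u_1)\alpha_0(u_1)^{-1},\,\tau_0(\hat u_0)\bigr]
\]
acts as required in 1.

The tuples $(k(h_1),\dots,k(h_m))$ coming from $Z$ form an effectively compact set $\mathcal Y$ of tuples of circle homeomorphisms. Let $N$ be the subgroup of $G=W_0/\langle z\rangle$ given by Proposition \ref{prop:circle}. Fix a finite symmetric generating set $S$ of $W_0$ containing $1$. Enumerate all words over $S$ as $w_0=1,w_1,\dots$, and put $w_j=1$ for $j<0$. For $s\in S$, the set
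\[
E_s=\{(j,j')\in\N^2: w_{j'}=sw_j\text{ in }G/N\}
\]
is recursively enumerable and non-empty.

\medskip
\emph{Step 3: predicates.} A \emph{predicate} is a free factor $\Tb\times\Tb$, with factors $P$ and $\bar P$, together with the relations $P(b)\bar P(b)=\alpha_0(b)$. By $(*)$ and Lemma \ref{lem:nest}, on each cell one of $P,\bar P$ covers the standard action and the other covers the identity. We say that $P$ is \emph{true} at the cell in the first case.

Any Boolean condition on finitely many statements of the forms ``$P$ is true at $n+v$'' and ``$n_i=0$'' can be imposed at all cells by finitely many relations. To see this, let $c\in F$ be the identity on $(-\infty,-1/2]$ and equal to $z$ on $[0,\infty)$, and put $c_i=\tau_{i-1}(c^\sharp)$. Consider the elements
\[
g^{-v}P(a)g^v,\qquad g^{-v}\bar P(a)g^v,\qquad c_i\alpha_0(a)c_i^{-1},\qquad \alpha_0(a)c_i\alpha_0(a)^{-1}c_i^{-1}\qquad(a\in\Tb).
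\]
Each covers $a$ on certain cells and the identity elsewhere. These are, respectively, the cells $n$ where $P$ is true at $n+v$, where it is false at $n+v$, where $n_i\ne0$, and where $n_i=0$. A conjunction of such statements is excluded by requiring an iterated commutator of these elements to be trivial, the entries $a$ being chosen with non-trivial iterated commutator in $\Tb$. Every Boolean condition amounts to finitely many such exclusions.

We now introduce finitely many predicates, and conditions that determine them uniquely. In the models they take the resulting values.
\begin{itemize}
\item A predicate for $n_i\ge0$. It has the same value at $n$ and $n-e_i$ if $n_i\ne0$. If $n_i=0$, it is true at $n$ and false at $n-e_i$. From these we obtain predicates $P^{(1)},P^{(2)}$ for $n_1\le0$ and $n_2\le0$.
\item A predicate $M_q$ for each state $q$ of a machine accepting $E_s$. It is false outside $\N^d$. At $n\in\N^d$ it is true if $q$ is a halting state. Otherwise it equals $M_{q'}$ at $n'-e_d$, where one step of the machine changes the state $q$ to $q'$, and changes $n$ to $n'$ by acting on the first $d-1$ coordinates. By induction on $n_d$, it says that the machine halts within $n_d$ steps.
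\item A predicate $P_s$, true where the predicate of the initial state is true and $n_3=\dots=n_{d-1}=0$. The set where $P_s$ is true projects onto $E_s$ in the first two coordinates.
\end{itemize}

\emph{Step 4: evaluating words.} Add two free factors $\beta,\beta'$ isomorphic to $\Tb$. In a model they act on cell $n$ as the conjugates of $\alpha_0$ by $w_{n_1}$ and $w_{n_2}$ respectively, and trivially outside the cells. Impose
\[
\beta(z)=\beta'(z)=\alpha_0(z),\qquad g_i\beta(b)=\beta(b)g_i\quad(i\ne1),\qquad g_i\beta'(b)=\beta'(b)g_i\quad(i\ne2).
\]
For each $P$ among $P^{(1)},P^{(2)}$ and the $P_s$, add a free factor $\Tb\times\Tb$ with factors $\beta_P,\bar\beta_P$. Impose
\[
\beta(b)=\beta_P(b)\bar\beta_P(b),\qquad\beta_P(z)=P(z),
\]
and do the same for $\beta'$. In a model, $\beta_P$ and $\bar\beta_P$ are the restrictions of $\beta$ to the cells where $P$ is true and false. Finally impose
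\[
\beta_{P^{(1)}}(b)=P^{(1)}(b),\qquad\beta'_{P^{(2)}}(b)=P^{(2)}(b),\qquad s\,\beta_{P_s}(b)=\beta'_{P_s}(b)\,s\quad(s\in S).
\]
All of these hold in the models, because $N$ is killed by every $\rho_k$ with $k\in\mathcal Y$. Let $\mathcal T$ consist of $\tau_0,\beta,\beta'$ and the $\beta_{P_s}$. This completes the system, and 1 holds.

Return to the weak solution. By $(*)$ and Lemmas \ref{lem:transport} and \ref{lem:nest}, every factor of $K$ fixes $\Fix(\tau_0)$. The same results show that the preimage of each cell is a plaque of $\beta$. Where $P$ is true it is also a plaque of $\beta_P$ with the same marking, and $\bar\beta_P$ preserves the fibres of that marking. Where $P$ is false the roles are exchanged. The same holds for $\beta'$.

Fix a site and let $O$ be the preimage of its cell $0$. Pull back the markings of $\beta$ and $\beta'$ on $g^nO$ to $O$ by $g^n$. By Lemma \ref{lem:transport}, the results depend only on $n_1$ and $n_2$ respectively. Call them $\pi_{n_1}$ and $\pi'_{n_2}$. For $j\le0$, both $\pi_j$ and $\pi_j'$ equal $\pi$, read in the coordinate of the cell. The elements of $S$ commute with $g^n$ in the group $K$ itself, so the last family of relations gives
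\[
\pi'_{j'}=\pi_js^{-1}\qquad\text{for }(j,j')\in E_s,
\]
as markings. Taking $s=1$ shows that $\pi'_j=\pi_j$. Induction on word length then gives $\pi_j=\pi_0w_j^{-1}$.

If $w_j$ represents an element of $N$, then $(0,j)\in E_1$, so $w_j$ preserves the marking $\pi_0$. Hence, on the circle $O/\langle\alpha_0(z)\rangle$, the group $N$ fixes the minimal set of $\alpha_0$ pointwise. By Proposition \ref{prop:circle}, $\pi_0$ intertwines $G$ with $\rho_k$ for some $k\in\mathcal Y$. We choose the entry of $\zeta$ at this site accordingly.

On $O$, each $\alpha_l$ now covers its model action up to a homomorphism $\Tb\to\langle z\rangle$, which is trivial. Since $\alpha_l$ commutes with $g^n$, it covers its model action on every cell of the site. The formula for $\pi_j$ then shows that $\beta$, $\beta'$ and their restrictions cover their model actions too. This proves 2.
\end{proof}

\section{Realisation and the proof of Theorem \ref{thm:main}}\label{sec:global}

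Fix a non-empty effective reversible flow $(X,\Phi,\sigma)$ without fixed points. Put $\bar X=X/\sigma$, and identify $\sigma$-invariant subsets of $X$ with subsets of $\bar X$.

Let $\mathcal H$ be the set of continuous \emph{displacements} $\delta:X\to\R$ such that $\delta\sigma=-\delta$ and, for every $x$, the map
\[
\varphi_x(\delta):t\mapsto t+\delta(\Phi^tx)
\]
is an increasing homeomorphism. It is a group, for the law that makes each $\varphi_x$ an action on $\R$. We think of its elements as homeomorphisms of $X$ that preserve orbits and commute with $\sigma$.

\subsection{Lenses}

A \emph{lens} is given by an effectively compact set $\Sigma\subset X$ and a computable function $w:\Sigma\to[0,1]$ with the following properties. The map $(y,t)\mapsto\Phi^ty$ is injective on $\{|t|\le w(y)\}$, and its image is disjoint from the image of that set under $\sigma$. The set $U^+=\{\Phi^ty:|t|<w(y)\}$ is non-empty and effectively open. We denote the lens by $U=U^+\cup\sigma U^+$. Its \emph{core} is obtained by replacing $w$ with $w/2$. The segment $\{\Phi^ty:|t|<w(y)\}$ and its image under $\sigma$ are the \emph{strands} over $y$.

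\begin{lemma}\label{lem:lens}
Each point of $\bar X$ lies in the core of an arbitrarily small lens. There are finitely many lenses $U_i$, with cores $C_i$, such that any two points of $\bar X$ lie in a common $C_i$.
\end{lemma}

\begin{proof}
We follow Whitney \cite{Whitney}. Given $x_0$, choose a rational $t_0$ and a coordinate function $u$ with $u(\Phi^{t_0}x_0)\ne u(x_0)$. The computable function $\theta(x)=\int_0^{t_0}u(\Phi^tx)\,dt$ has derivative $u(\Phi^{t_0}x)-u(x)$ along the flow. This has constant sign on a small neighbourhood $\mathcal N$ of $x_0$, which we take disjoint from $\sigma\mathcal N$.

Choose a closed rational ball $B$, with centre $q$, radius $r$ and $x_0$ in its interior, and a rational $0<\varepsilon\le 1$ with $\Phi^{[-2\varepsilon,2\varepsilon]}(B\cap X)\subset\mathcal N$. For a rational $a$ close to $\theta(x_0)$, put
\[
\Sigma=\{x\in B\cap X:\theta(x)=a\},\qquad w(y)=\varepsilon\bigl(1-\operatorname{dist}(y,q)/r\bigr).
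\]
The coordinates $(y,t)$ of a nearby point $x$ are found by solving the strictly monotone equation $\theta(\Phi^{-t}x)=a$. So they are unique and computable, and we have a lens whose core contains $x_0$.

A union of two lenses with disjoint closures is a lens. Hence every pair of points lies in a core, and we conclude by compactness of $\bar X\times\bar X$.
\end{proof}

Fix a computable increasing homeomorphism $\lambda:\R\to(-1,1)$ with $\lambda(I)=[-1/2,1/2]$. We parametrise the strands over $y$ by $\xi\mapsto\Phi^{w(y)\lambda(\xi)}y$ and its composition with $\sigma$. The closure of the core of a strand then corresponds to $I$.

A computable family $(h_y)_{y\in\Sigma}$ in $\Homeo^+(\R)$ defines a \emph{lens action} $\Tb\to\mathcal H$. It is trivial outside $U$, and on the strands over $y$ it is the conjugate of the standard action by $h_y$. Each displacement is computable on the closed lens and vanishes where $|t|=w(y)$. So its extension by zero is continuous and has effectively compact graph, and is therefore computable.

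The \emph{standard} lens action has $h_y=\mathrm{id}$. The \emph{recording} lens action has $h_y=\eta_y$, defined as follows for $y=(y_0,y_1,\dots)\in[0,1]^\N$. The map $\eta_y$ is the identity on $(-\infty,0]$. For $n\ge 0$ it fixes $n$, sends $n+\frac12$ to $n+\frac12+\frac{1+y_n}8$, and is affine between consecutive half-integers.

\begin{lemma}\label{lem:record}
Let two copies of $\Tb$ act on an interval. Suppose that they cover the standard action and its conjugate by $\eta_y$ via $\pi$. Suppose also that they cover the standard action and its conjugate by $\eta_{y'}$ via $\pi'$. Then $y=y'$ and $\pi=\pi'$.
\end{lemma}

\begin{proof}
We have $\pi'=z^n\pi$ for some $n$. Then $\eta_{y'}^{-1}z^n\eta_y$ centralises $\Tb$, and looking near $-\infty$ we see that it equals $z^n$. So $\eta_{y'}=z^n\eta_yz^{-n}$. Both supports have infimum $0$, so $n=0$ and $y=y'$.
\end{proof}

Fix the lenses $U_i$ of Lemma \ref{lem:lens}, and a finite cover $\mathcal V$ of $\bar X$ by much smaller lenses. Call $V\in\mathcal V$ \emph{deep} in $C_i$ if each member of $\mathcal V$ that meets $V$ has its closure in $C_i$. By the Lebesgue number lemma in $\bar X\times\bar X$, we may assume that any two members of $\mathcal V$ are deep in a common $C_i$.

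\begin{lemma}\label{lem:frag}
There is $\varepsilon>0$ with the following property. Let $h\in\mathcal H$ have computable displacement bounded by $\varepsilon$, and let $V_1,\dots,V_n$ be any ordering of $\mathcal V$. Then $h=h_1\cdots h_n$, where each $h_j$ is a product of elements $\gamma(z)^{\pm1}$ with $\gamma$ a lens action on $V_j$.
\end{lemma}

\begin{proof}
For $V\in\mathcal V$, let $\psi_V$ be the $\sigma$-invariant function equal to $\min\{1,\max\{0,M(w(y)-|t|)-1\}\}$ at $\Phi^ty\in V$, and to $0$ outside $V$. It has compact support in $V$ and is $M$-Lipschitz along orbits. For a large integer $M$ we have $\max_V\psi_V=1$. Put $\varepsilon=1/(2M)$.

Let $\delta$ be the displacement of $h$, put $\nu_j=\varepsilon\max\{\psi_{V_1},\dots,\psi_{V_j}\}$ and $\nu_0=0$, and let $\delta_j$ be the median of $-\nu_j,\delta,\nu_j$. A median of three increasing homeomorphisms is an increasing homeomorphism, so $\delta_j$ defines an element $\hat h_j\in\mathcal H$. We have $\hat h_0=1$ and $\hat h_n=h$, and $h_j=\hat h_{j-1}^{-1}\hat h_j$ has compact support in $V_j$.

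In the coordinates of the strands of $V_j$, the element $h_j$ is a computable family $(s_y)$ supported in a fixed compact interval. For a large integer $p$, all the maps $s_yz^p$ move every point to the right. Conjugate $z$ to $s_yz^p$ by the homeomorphism that maps $[0,1]$ affinely onto $[0,s_yz^p(0)]$. This defines a lens action $\gamma$ with $h_j=\gamma(z)\gamma_0(z)^{-p}$, where $\gamma_0$ is the standard lens action.
\end{proof}

\subsection{The system of the flow}

The group $\Tb$ is dense in the connected group of homeomorphisms commuting with $z$, so it is generated by its elements close to the identity. We may thus choose our generators $b$ so that, in the standard lens action on each $U_i$, their displacements are bounded by $\varepsilon$. We include among them a non-trivial translation $b_0$.

Apply Lemma \ref{lem:frag} to each of these elements of $\mathcal H$, for every ordering of $\mathcal V$. Let $\mathcal A$ be the finite set of lens actions that appear, together with the standard and recording actions on each $V\in\mathcal V$. Write $V_\gamma$ for the lens of $\gamma\in\mathcal A$, and put $\mathcal A_i=\{\gamma\in\mathcal A:\overline{V_\gamma}\subset C_i\}$.

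Let $(\Sigma_i,w_i)$ define $U_i$. For $y\in\Sigma_i$, restrict the elements $\gamma(b)$, $\gamma\in\mathcal A_i$, to the core of the strand over $y$. This gives a tuple $\zeta^i(y)$ of homeomorphisms of $I$. It is trivial when $w_i(y)$ is small, and we define it to be trivial when $w_i(y)=0$. It depends computably on $y$. So
\[
Z_i=\{\zeta^i(y):y\in\Sigma_i\}\cup\{1\}
\]
is effectively compact. Let $(K_i,\mathcal T_i,R_i)$ be the system given by Proposition \ref{prop:local}. Denote its copy $\tau_0$ by $\tau^i$, and its distinguished elements by $f^i_{\gamma,b}$.

Let $G_0$ be a finitely presented left orderable group. Let $K$ be the free product of $G_0$, the groups $K_i$, and one copy of $\Tb$ for each $\gamma\in\mathcal A$, again called $\gamma$. Put $\mathcal T=\mathcal A\cup\bigcup_i\mathcal T_i$.

For $x\in X$ we define an action $\varphi_x$ of $K$. The copy $\gamma$ acts through $\mathcal H$, and $G_0$ acts trivially. A component of $\{t:\Phi^tx\in U_i\}$ is a strand over some $y$. There $K_i$ acts as $\kappa_\zeta$, where $\zeta_0=\zeta^i(y)$ and all other entries of $\zeta$ are trivial. Elsewhere $K_i$ acts trivially. In particular $\tau^i$ acts as the standard lens action on $U_i$.

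Let $R$ consist of the $R_i$ and the following relations.
\begin{enumerate}
\item[(R1)] $\gamma(b)=f^i_{\gamma,b}$ for $\gamma\in\mathcal A_i$.
\item[(R2)] $\gamma(b)\gamma'(b')=\gamma'(b')\gamma(b)$ when $V_\gamma\cap V_{\gamma'}=\varnothing$.
\item[(R3)] The expressions from Lemma \ref{lem:frag} of each $\tau^i(b)$ as a product of elements $\gamma(z)^{\pm1}$, for every ordering of $\mathcal V$.
\item[(R4)] The generators of $G_0$ are trivial.
\end{enumerate}
The actions $\varphi_x$ form a family of models for $(K,\mathcal T,R)$.

\begin{proposition}\label{prop:global}
Every fixed point-free weak solution of $(K,\mathcal T,R)$ covers some $\varphi_x$ via a non-decreasing map.
\end{proposition}

\begin{proof}
Let $Q$ be a plaque of $\tau^i$, with marking $\pi_Q$. By Proposition \ref{prop:local}, $K_i$ covers some $\kappa_\zeta$ on $Q$. For each $n$ with $\zeta_n\neq1$, choose $y$ with $\zeta_n=\zeta^i(y)$. Then $\pi_Q$ gives a monotone map from $\pi_Q^{-1}(\operatorname{int}I+n)$ onto the strand of $C_i$ over $y$, viewed in $\bar X$. We call this map an \emph{$i$-chart}.

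By (R1), each $\gamma\in\mathcal A_i$ fixes $\Fix(\tau^i)$, and on $Q$ it covers the action prescribed by $\zeta$. So the preimage of a strand of $V_\gamma$ under an $i$-chart is a $\gamma$-plaque. We call it an \emph{$i$-patch}. Its gaps are the gaps of $Q$ that it contains. Every other $\gamma$-plaque lies in a gap of $\tau^i$.

Call a plaque of some $\gamma\in\mathcal A$ \emph{top} if it is not contained in a gap of any member of $\mathcal A$. A point lies in only finitely many such plaques, so each one is top or lies in a gap of a top plaque. A point lying in no top plaque is thus fixed by every $\gamma$. It belongs to $\Lambda(\gamma)$, so by (R3) and (R4) it is fixed by each $\tau^i$ and by $G_0$, hence by $K$. Therefore the top plaques cover $\R$.

\medskip
\emph{Step 1: if $V_\gamma$ is deep in $C_i$, then every top $\gamma$-plaque $O$ is an $i$-patch.} Otherwise $O$ lies in a gap $D$ of $\tau^i$. Since $O$ is top, $D$ lies in no $i$-patch, so every member of $\mathcal A_i$ preserves $D$. If $V_{\gamma'}$ is disjoint from $V_\gamma$, then by (R2) and Lemma \ref{lem:nest} each $\gamma'$-plaque meeting $O$ lies in a gap of $O$. So $\gamma'$ preserves $O$.

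Use (R3) for an ordering that begins with the lenses meeting $V_\gamma$. It reads $\tau^i(b_0)=vu$, where $v$ preserves $D$ and $u$ preserves $O$. Hence $\tau^i(b_0)$ maps $\Lambda(\gamma)\cap O$ into $D$. But it covers a non-trivial translation, so it moves $D$ off itself. This is a contradiction.

\medskip
\emph{Step 2: the map to $\bar X$.} Let $O$ be a top plaque with lens $V$. For each $i$ such that $V$ is deep in $C_i$, an $i$-chart maps $O$ onto a strand of $V$. This map depends neither on $i$ nor on the choice of $y$ made above. That follows from Lemma \ref{lem:record}, applied to the standard and recording actions on $V$.

Suppose that two top plaques meet. Their lenses are deep in a common $C_i$, so by Step 1 they are patches in the same $i$-chart. Hence their maps to $\bar X$ agree on the intersection, and they have the same gaps there. We obtain a continuous map $\chi:\R\to\bar X$.

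\medskip
\emph{Step 3: if $\chi(p)\in V_{\gamma'}$, then $p$ lies in a top $\gamma'$-plaque.} Let $O\ni p$ be a top plaque, with lens $V$. Choose $i$ such that $V$ and $V_{\gamma'}$ are both deep in $C_i$. The $i$-chart containing $O$ also contains an $i$-patch $O'\ni p$ of $\gamma'$. Suppose that $O'$ lay in a gap of a top plaque. By Step 2, this gap would be a gap of $O$. That is impossible, since the chart maps $O\cap O'$ onto a non-degenerate segment. So $O'$ is top.

\medskip
\emph{Step 4: conclusion.} Lift $\chi$ to the double cover $X$. On each top plaque the lift moves monotonically along an orbit. Intersecting top plaques share a non-degenerate orbit segment, so the direction is the same throughout. After composing with $\sigma$ if necessary, the lift is $p\mapsto\Phi^{\pi(p)}x$ for some $x\in X$ and a continuous non-decreasing map $\pi$.

By Step 3, the image of $\pi$ contains every component of $\{t:\Phi^tx\in V_\gamma\}$ that it meets. These components cover $\R$, so $\pi$ is onto. Their preimages are exactly the top $\gamma$-plaques, and the other $\gamma$-plaques lie in gaps of $\pi$. Hence each $\gamma\in\mathcal A$ covers its action in $\varphi_x$.

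Every point of $\Lambda(\pi)$ lies in $\Lambda(\gamma)$ for some $\gamma$, so all the relations hold on $\Lambda(\pi)$. By (R1), (R3) and (R4), the elements $f^i_{\gamma,b}$, the copies $\tau^i$ and the group $G_0$ cover their actions in $\varphi_x$. In particular the preimage of a strand of $U_i$ is a plaque of $\tau^i$, marked by $\pi$. On it, $K_i$ covers some $\kappa_\zeta$. The sequence $\zeta$ is determined by the action of the $f^i_{\gamma,b}$, so it is the one used in $\varphi_x$. The remaining points of $\Lambda(\pi)$ are fixed by $\tau^i$, hence by $K_i$. Thus $K$ covers $\varphi_x$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $4\Rightarrow3\Rightarrow2$ are clear, and $2\Rightarrow1$ is Lemma \ref{lem:necessary}. The last sentence follows from Theorem \ref{thm:deroin}.

For $1\Rightarrow4$, apply Proposition \ref{prop:weak} to the system $(K,\mathcal T,R)$ above. We obtain a finitely presented left orderable group $H\ge G_0$, of type $F_\infty$ if $G_0$ is, with actions $\hat\varphi_x$. By construction, $\hat\varphi_{\Phi^tx}$ is the conjugate of $\hat\varphi_x$ by a translation. By Propositions \ref{prop:weak} and \ref{prop:global}, every fixed point-free action of $H$ covers some $\hat\varphi_x$ via a non-decreasing map. Moving $x$ along its orbit, we may assume that this map fixes $0$.

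Let $\Gamma\le H$ be generated by the copies $\gamma\in\mathcal A$. Each action $\varphi_x|_\Gamma$ is minimal, because the strands of the lenses in $\mathcal V$ cover the orbit of $x$. It also depends continuously on $x$. So $x\mapsto r_H(\hat\varphi_x)$ is a well-defined surjection $X\to\D(H)$.

Suppose that $\varphi_x|_\Gamma$ and $\varphi_{x'}|_\Gamma$ are conjugate by an increasing homeomorphism fixing $0$. Choose $V\in\mathcal V$ containing $x$, and apply Lemma \ref{lem:record} to the plaque through $0$ of the standard and recording actions on $V$. It shows that $x$ and $x'$ lie over the same point $y$, and have the same coordinate on strands with the same orientation. So $x=x'$.

Therefore $x\mapsto r_H(\hat\varphi_x)$ is a bijection, and $x\mapsto r_\Gamma(\varphi_x|_\Gamma)$ is a topological embedding $X\to\D(\Gamma)$. The inverse of the bijection, followed by this embedding, is the continuous map $\psi\mapsto r_\Gamma(\psi|_\Gamma)$. So the inverse is continuous, and by compactness the bijection is a homeomorphism. It maps oriented orbits to oriented orbits, since $\hat\varphi_x$ and $r_H(\hat\varphi_x)$ are conjugate by an increasing homeomorphism. Hence $\D(H)$ is flow equivalent to $X$.
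\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
If $\omega$ is computable, then $X_\omega$ is an effective reversible flow. The involution exchanges the two tori by $x\mapsto-x$. There are no periodic orbits, so Theorem \ref{thm:main} applies.

Conversely, suppose that $X_\omega$ is flow equivalent to an effective flow. Let $X_1$ be one of its two components; it is effectively compact. The two coordinate maps $X_1\to\R/\Z$ are homotopic to computable maps. Let $a(x,t)$ and $a'(x,t)$ be the variations of these computable maps along $\Phi^{[0,t]}x$. They are computable, $|a'-\omega a|$ is bounded by an integer $M$, and $a(x,t)\to\infty$ uniformly in $x$.

Given $n$, search for rationals $t,q$ such that $a(x,t)>Mn$ and $|a'(x,t)/a(x,t)-q|<2/n$ for all $x\in X_1$. This condition is semi-decidable, and the search terminates. Then $|\omega-q|<3/n$, so $\omega$ is computable.
\end{proof}

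\begin{proof}[Proof of Corollary \ref{cor:main}]
The first two sentences follow from Theorems \ref{thm:deroin} and \ref{thm:main}. Bludov and Glass \cite{BG} proved that every finitely generated, recursively presented left orderable group embeds in a finitely presented left orderable group. Taking the latter as $G_0$ gives the third.
\end{proof}

\end{document}
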